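\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}

\title[Uniqueness from any infinite set of sources]{Determining a bounded sound speed from an arbitrary infinite set of sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which sets of sources suffice for multi-frequency acoustic sounding in $\R^n$, $n\geq 3$. We prove that Lavrent'ev's integral equation has uniqueness if and only if its set of sources, kept away from the medium, is infinite. Any such infinite set of point sources, and any infinite set of plane waves, determines a bounded measurable sound speed together with its absorption and dispersion. The positions and signatures of the point sources may be unknown.
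\end{abstract}

\maketitle

\section{Introduction}

In seismic sounding and in diffraction tomography, waves can usually be recorded at many more places than they can be launched from. A sample may be rotated about one axis only, sources may be confined to a borehole, or they may be natural events beyond the control of the observer. It is therefore of practical interest to know how small the set of sources can be, and how it must be arranged, if the medium is to be determined.

The mathematical setting is as follows. Let $n\geq3$, let $K\subset\R^n$ be a compact set such that $U:=\R^n\backslash K$ is connected, and let $B_R=\{|x|<R\}$ contain $K$. A wave of frequency $k>0$ satisfies
\begin{equation}\label{eq:helm}
\Delta u+k^2u+V(x,k)\,u=0,
\end{equation}
where $V(\cdot,k)$ is supported in $K$. The basic example is $V=k^2(c^{-2}-1)$, with $c$ the sound speed. Let $\Phi_k$ be the outgoing fundamental solution of $-\Delta-k^2$, and let $\Phi_0$ be the Newtonian kernel, a positive multiple of $|x|^{2-n}$. We consider two kinds of measurements. For the incident wave $e^{ik\theta\cdot x}$ with total field $u$, one records the amplitude
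\begin{equation}\label{eq:amp}
A(\theta,\omega,k)=\int_K e^{-ik\omega\cdot x}\,V(x,k)\,u(x)\,dx,\qquad \theta,\omega\in\Sph^{n-1},
\end{equation}
which is the far-field pattern up to a known nonzero factor. For a point source at $y\in U$, the total field is
\begin{equation}\label{eq:green}
G(x,y,k)=\Phi_k(x-y)+G^s(x,y,k),
\end{equation}
and one records it for $x$ in a nonempty open subset $\Gamma$ of $\partial B_R$. In both cases $k$ ranges over an open interval $I\subset(0,\infty)$. Lavrent'ev \cite{L} observed that, in the basic example, $k^{-2}G^s$ converges as $k\to+0$ to
\begin{equation}\label{eq:lav}
W_f(x,y):=\int_{\R^n} f(z)\,\Phi_0(x-z)\,\Phi_0(z-y)\,dz
\end{equation}
with $f=c^{-2}-1$. The problem of finding $f$ from $W_f$ on $\Gamma\times Y$, where $Y$ is the set of sources, is known as Lavrent'ev's equation.

If all incident directions are available, one frequency determines the medium \cite{Na,No,R,SU}. Much less is known for thin sets of sources. Kokurin proved uniqueness for Lavrent'ev's equation when $Y$ is a line \cite{K18} or a ray \cite{K22}, and Kokurin and Klyuchev \cite{KK} treated a line segment; see also \cite{KKG}, and \cite{KLZ} for a numerical method. Certain special curves which are themselves sets of uniqueness for harmonic or analytic functions were constructed in \cite{K15}. We know of no result for a general curve, or for a general sequence of sources. For plane waves, Schiffer's theorem says that any infinite set of directions determines a sound-soft obstacle \cite{CK}, but its proof does not apply to penetrable media. Two opposite directions determine a smooth frequency-independent potential \cite{RS}. For sound speeds, the results with finitely many directions require smoothness, and they either concern speeds close to a constant \cite{MPS}, compare with a constant speed \cite{ORS1}, or impose conditions on the rays \cite{ORS2}.

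We give a complete answer for Lavrent'ev's equation: if $Y$ has positive distance from $K$, then uniqueness holds precisely when $Y$ is infinite. The arrangement of the sources plays no role. We deduce that every such $Y$ determines $V$, and we prove the analogue of Schiffer's theorem for penetrable media. No smoothness, smallness, sign of the contrast or non-trapping condition is needed. We also show that $N$ directions on a circle determine a sound speed up to an error $O(1/N)$, and that an arbitrarily small twist of the backscattering geometry determines it exactly. Exact uniqueness from finitely many sources, and from untwisted backscattering, is not settled here.

The proofs combine the low-frequency limit with a lemma on the divisibility of polynomials by $\xi\cdot\xi$. Finite combinations of exponentials with a prescribed order of vanishing are used as in the interpolation theory of de Boor and Ron \cite{dBR}, and the passage to the lowest nonzero moment is familiar from the study of spherical means \cite{AQ}. For unknown sources we first read off the source from the leading term and then the medium from a later one, a scheme used in \cite{LU}; point sources were located in an unknown medium from the leading term in \cite{M}. The results are stated in Section 2 and proved in Section 3.

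\section{Statement of the main results}

We call a medium $V$ \emph{admissible} if $k\mapsto V(k):=V(\cdot,k)$ is a holomorphic map from a complex neighborhood of $[0,\infty)$ into $L^\infty(K)$, and
\begin{equation}\label{eq:adm}
V(0)=0,\qquad \operatorname{Im}V(k)\geq0\quad\mbox{for }k>0 .
\end{equation}
For instance,
\[
V=k^2(c^{-2}-1)+ik\sigma+\frac{k^2a}{1-ik\tau}
\]
is admissible whenever $c^{-2},\sigma,a,\tau$ are bounded nonnegative measurable functions on $K$. This covers sound speeds with damping and relaxation. For two admissible media $V_1,V_2$, the corresponding data carry the subscripts $1,2$. If $V_1\neq V_2$, there are an integer $s\geq1$ and a nonzero $f\in L^\infty(K)$ such that
\begin{equation}\label{eq:lead}
V_1(k)-V_2(k)=k^sf+\mathcal{O}(k^{s+1})\quad\mbox{in } L^\infty(K).
\end{equation}
For a compactly supported integrable function $f$ we set
\begin{equation}\label{eq:mom}
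M_d(\xi)=\int_{\R^n} f(x)\,(\xi\cdot x)^d\,dx,\qquad \xi\in\C^n,\quad d=0,1,2,\ldots
\end{equation}
The dot product is bilinear. The homogeneous polynomial $M_d$ is zero exactly when all moments of $f$ of degree $d$ vanish. By the Weierstrass theorem, $f=0$ if all $M_d$ are zero.

Polynomials have complex coefficients, and $\Pol_{<d}$ denotes those of total degree less than $d$, with $\Pol_{<0}=\{0\}$. A set $\Sigma\subset\Sph^{n-1}\times\Sph^{n-1}$ is called \emph{degenerate} if, for some $d\geq0$, there are a nonzero homogeneous polynomial $M$ of degree $d$ in $n$ variables and a polynomial $Q\in\Pol_{<d}$ in $2n$ variables such that
\begin{equation}\label{eq:deg}
M(\theta-\omega)=Q(\theta,\omega)\quad\mbox{for all }(\theta,\omega)\in\Sigma .
\end{equation}
Our first result is a general criterion for plane waves.

\begin{thm}\label{thm:1}
Let $V_1\neq V_2$ be admissible, and suppose that $A_1=A_2$ on $\Sigma\times I$. Let $f$ be given by \eqref{eq:lead}. Then, for every $d\geq0$, the function $M_d(\theta-\omega)$ agrees on $\Sigma$ with an element of $\Pol_{<d}$.

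Consequently, if $\Sigma$ is not degenerate, then an admissible medium is uniquely determined by $A$ on $\Sigma\times I$.
\end{thm}

In the next two theorems $O$ is a nonempty open subset of $\Sph^{n-1}$.

\begin{thm}\label{thm:2}
Let $\Theta\subset\Sph^{n-1}$ be any infinite set. Then an admissible medium is uniquely determined by $A$ on $\Theta\times O\times I$.
\end{thm}

\begin{rem}
For $n=2$, analyticity in $\theta$ recovers all incident directions from an infinite set. For $n\geq3$ it does not, as $\Theta$ may lie on a circle. In particular, Theorem~\ref{thm:2} shows that rotating a sample about one axis is enough. It also shows that two different media can have the same multi-frequency far fields for only finitely many incident directions.
\end{rem}

For sound speeds, there is a quantitative version with finitely many directions.

\begin{thm}\label{thm:3}
Let $V_\nu=k^2m_\nu$, $\nu=1,2$, with $m_\nu\in L^\infty(K)$ real. Let $\Theta$ consist of $N\geq1$ directions, and suppose that $A_1=A_2$ on $\Theta\times O\times I$. If $j\geq0$ satisfies $\dim\big(\Pol_{<j}|_\Theta\big)<N$, then $m_1$ and $m_2$ have the same moments up to degree $2j+1$, and
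\begin{equation}\label{eq:approx}
\|m_1-m_2\|_{H^{-1}(\R^n)}\leq\frac{\sqrt n\,R}{2j+2}\,\|m_1-m_2\|_{L^2(\R^n)} .
\end{equation}
If $\Theta$ lies on a circle, the denominator may be replaced by $N+1$. If $n=3$ and $\Theta$ is arbitrary, it may be replaced by $2\sqrt N$.
\end{thm}

Theorem~\ref{thm:1} also applies to sets that are not products. In the following example the data depend on three variables, as does a sound speed in $\R^3$. Let $\mathcal R_\alpha$ be the rotation of $\R^3$ about the $x_3$-axis by the angle $\alpha$.

\begin{thm}\label{thm:4}
Let $n=3$ and $\varepsilon>0$. Then an admissible medium is uniquely determined by
\[
A(\theta,-\mathcal R_{\varepsilon\theta_3}\theta,k),\qquad \theta\in\Sph^2,\quad k\in I .
\]
\end{thm}

\begin{rem}
The observation direction here is within $\varepsilon$ of $-\theta$. Exact backscattering is degenerate, since $|\theta-\omega|^2=4$ on it. So is $\Theta\times\Sph^{n-1}$ for finite $\Theta$, since
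\[
\prod_{\vartheta\in\Theta}\big(\xi\cdot\xi-2\vartheta\cdot\xi\big)=0\quad\mbox{for }\xi=\theta-\omega,\quad \theta\in\Theta,\quad\omega\in\Sph^{n-1}.
\]
Theorem~\ref{thm:1} does not give uniqueness in these two cases.
\end{rem}

We turn to point sources, beginning with Lavrent'ev's equation.

\begin{thm}\label{thm:5}
Let $Y\subset U$ satisfy $\dist(Y,K)>0$.
\begin{enumerate}
\item[$i).$] If $Y$ is infinite, $f\in L^1(K)$ and $W_f=0$ on $\Gamma\times Y$, then $f=0$.
\item[$ii).$] If $Y$ is finite, then every open ball in $K$ contains the support of a nonzero real function $f\in C_c^\infty(\R^n)$ such that $W_f=0$ on $U\times Y$.
\end{enumerate}
\end{thm}

Our last theorem is the nonlinear counterpart. In its second part the sources are unknown. A source at $y$ that emits a nonzero pulse of finite duration produces the field $g(k)G(x,y,k)$, where the entire function $g$ is the Fourier transform of the pulse.

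\begin{thm}\label{thm:6}
Let $V_1,V_2$ be admissible.
\begin{enumerate}
\item[$i).$] Let $Y\subset U$ be infinite, with $\dist(Y,K)>0$. If $G_1^s=G_2^s$ on $\Gamma\times Y\times I$, then $V_1=V_2$.
\item[$ii).$] For $\nu=1,2$ and $l\in\mathbb N$, let $y_{\nu,l}\in B_R\backslash K$, and let $g_{\nu,l}\not\equiv0$ be entire functions. Assume that $\{y_{1,l}:l\in\mathbb N\}$ is an infinite set with positive distance from $K$. If
\begin{equation}\label{eq:passive}
g_{1,l}(k)\,G_1(x,y_{1,l},k)=g_{2,l}(k)\,G_2(x,y_{2,l},k)
\end{equation}
for all $x\in\Gamma$, $k\in I$ and $l\in\mathbb N$, then $V_1=V_2$, and $y_{1,l}=y_{2,l}$ and $g_{1,l}=g_{2,l}$ for every $l$.
\end{enumerate}
\end{thm}

\section{Proofs}

Write $\langle\varphi,\psi\rangle=\int_K\varphi\psi\,dx$ and $e_\xi(x)=e^{i\xi\cdot x}$. Let $S_k$ be the operator on $L^2(K)$ with kernel $\Phi_k(x-z)$, and identify $V(k)$ with a multiplication operator. By the Fredholm alternative, Rellich's lemma and unique continuation for bounded potentials, \eqref{eq:adm} implies that $1-S_kV(k)$ is invertible for all $k>0$; see \cite[Chapter 8]{CK} and \cite{JK}. The same then holds for $1-V(k)S_k$. Put
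\[
T(k)=V(k)\big(1-S_kV(k)\big)^{-1}=\big(1-V(k)S_k\big)^{-1}V(k).
\]
The Lippmann--Schwinger equation gives
\begin{equation}\label{eq:repr}
\begin{split}
A(\theta,\omega,k)&=\big\langle T(k)e_{k\theta},\,e_{-k\omega}\big\rangle,\\
G^s(x,y,k)&=\big\langle T(k)\Phi_k(\cdot-y),\,\Phi_k(x-\cdot)\big\rangle,\qquad x,y\in U.
\end{split}
\end{equation}
These expressions are real-analytic in $k\in(0,\infty)$. Hence all the equalities of data assumed in Section 2 extend from $I$ to every $k>0$, and we use this without further comment.

Three lemmas are needed.

\begin{lem}\label{lem:1}
Let $V_1,V_2$ be admissible. As $k\to+0$, we have $T_\nu(k)\to0$ in operator norm, and $G_\nu(x,y,k)\to\Phi_0(x-y)$ for distinct $x,y\in U$. If $V_1\neq V_2$, and $s,f$ are as in \eqref{eq:lead}, then
\begin{equation}\label{eq:D}
D(k):=k^{-s}\big(T_1(k)-T_2(k)\big)\longrightarrow f
\end{equation}
in operator norm, and
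\begin{equation}\label{eq:Wlim}
k^{-s}\big(G_1^s-G_2^s\big)(x,y,k)\longrightarrow W_f(x,y),\qquad x,y\in U .
\end{equation}
\end{lem}

\begin{proof}
Since $n\geq3$, we have $|\Phi_k(x)|\leq C|x|^{2-n}$ for $0<k\leq1$ and $x$ in a bounded set. Moreover $\Phi_k\to\Phi_0$ uniformly on compact subsets of $\R^n\backslash\{0\}$. Thus $S_k$ remains bounded as $k\to+0$. As $V_\nu(k)\to0$, the operators $(1-S_kV_\nu)^{-1}$ and $(1-V_\nu S_k)^{-1}$ tend to the identity, and $T_\nu\to0$. The identity
\[
T_1-T_2=(1-V_2S_k)^{-1}\,(V_1-V_2)\,(1-S_kV_1)^{-1}
\]
now gives \eqref{eq:D}. The statements on $G_\nu$ and $G^s_\nu$ follow from \eqref{eq:repr}.
\end{proof}

Let $q(\xi)=\xi\cdot\xi$. Since $n\geq3$, $q$ is irreducible in $\C[\xi]$.

\begin{lem}\label{lem:2}
Let $M=q^\ell H$, where $\ell\geq0$ and the polynomial $H$ is not divisible by $q$. Let $p$ be any nonzero homogeneous harmonic polynomial of degree $\ell$. Then $p(\partial)M$ is not divisible by $q$.
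\end{lem}

\begin{proof}
Let $|\alpha|=\ell$, and expand $\partial^\alpha(q\cdots q\,H)$ by the Leibniz rule. A term contains an undifferentiated factor $q$ unless each of the $\ell$ factors $q$ receives exactly one derivative. Therefore $\partial^\alpha M\equiv \ell!\,(2\xi)^\alpha H$ modulo $q$, and
\[
p(\partial)M\equiv 2^\ell\,\ell!\;p\,H\pmod q .
\]
A nonzero harmonic polynomial is not divisible by $q$ \cite[Corollary 5.3]{ABR}. Since $q$ is prime in $\C[\xi]$, it does not divide $pH$.
\end{proof}

By a \emph{finite sum} on a set $E$ we mean a functional $a(\varphi)=\sum_l a_l\varphi(z_l)$, with finitely many distinct points $z_l\in E$ and complex coefficients $a_l$.

\begin{lem}\label{lem:3}
Let $\Theta\subset\Sph^{n-1}$ have more than $\dim\big(\Pol_{<j}|_\Theta\big)$ elements. Then \eqref{eq:deg} cannot hold on $\Sigma=\Theta\times O$ with $M\neq0$ homogeneous of degree $d\leq2j+1$ and $Q\in\Pol_{<d}$.
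\end{lem}

\begin{proof}
Suppose that it does. By analyticity in $\omega$, it holds on $\Theta\times\Sph^{n-1}$. Write $M=q^\ell H$, with $H$ not divisible by $q$. Then $2\ell\leq d$, so $\ell\leq j$.

By hypothesis there is a nonzero finite sum $a$ on $\Theta$ that annihilates $\Pol_{<j}$. Polynomials take arbitrary values on a finite set, so $a$ does not annihilate all monomials. Choose $\beta$ of least length with $a(\theta^\beta)\neq0$. Then $|\beta|\geq j\geq\ell$. Take $\gamma\leq\beta$ with $|\gamma|=|\beta|-\ell$, and set $b(\varphi)=a(\theta^\gamma\varphi)$. The finite sum $b$ annihilates $\Pol_{<\ell}$, but not the monomial $\theta^{\beta-\gamma}$ of degree $\ell$. Hence
\[
p(\eta):=\frac1{\ell!}\,b\big((\theta\cdot\eta)^\ell\big)
\]
is a nonzero homogeneous polynomial of degree $\ell$. It is harmonic. This is clear for $\ell\leq1$, and for $\ell\geq2$ the relation $|\theta|=1$ gives
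\[
(\ell-2)!\,\Delta p=b\big((\theta\cdot\eta)^{\ell-2}\big)=0 .
\]

Now apply $b$, in the variable $\theta$, to both sides of \eqref{eq:deg}. On the left we use
\[
M(\theta-\omega)=\sum_{t=0}^d\frac1{t!}\big((\theta\cdot\partial)^tM\big)(-\omega).
\]
The terms with $t<\ell$ are annihilated. The term $t=\ell$ gives $\big(p(\partial)M\big)(-\omega)$, and the others have degree less than $d-\ell$ in $\omega$. On the right, only monomials of degree at least $\ell$ in $\theta$ survive, and these also have degree less than $d-\ell$ in $\omega$.

Thus $p(\partial)M$, which is homogeneous of degree $d-\ell$, agrees on $\Sph^{n-1}$ with an element of $\Pol_{<d-\ell}$. Their difference vanishes on the sphere, so it is a multiple of $q-1$. Comparing the parts of highest degree, we see that $q$ divides $p(\partial)M$. This contradicts Lemma~\ref{lem:2}.
\end{proof}

We now prove the theorems in the order in which they were stated.

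\begin{proof}[Proof of Theorem~\ref{thm:1}]
By \eqref{eq:repr} and \eqref{eq:D}, for $(\theta,\omega)\in\Sigma$ and $k>0$,
\begin{equation}\label{eq:series}
0=\big\langle D(k)e_{k\theta},e_{-k\omega}\big\rangle=\sum_{t=0}^\infty(ik)^t\,C_t(\theta,\omega,k),
\end{equation}
where
\[
C_t(\theta,\omega,k)=\sum_{t_1+t_2=t}\frac{1}{t_1!\,t_2!}\,\big\langle D(k)(\theta\cdot x)^{t_1},\,(-\omega\cdot x)^{t_2}\big\rangle .
\]
For each fixed $k$, $C_t$ is a homogeneous polynomial of degree $t$ in $(\theta,\omega)$. By \eqref{eq:D}, we have $|C_t|\leq C(2R)^t/t!$ on $\Sigma$, uniformly for small $k$, and
\begin{equation}\label{eq:Clim}
\lim_{k\to+0}C_t(\theta,\omega,k)=\frac1{t!}\,M_t(\theta-\omega).
\end{equation}

Fix $d$, and let $a$ be a finite sum on $\Sigma$ that annihilates $\Pol_{<d}$. When $a$ is applied to \eqref{eq:series}, the terms with $t<d$ vanish exactly, for every $k$. The terms with $t>d$ contribute $\mathcal O(k^{d+1})$. Dividing by $k^d$ and using \eqref{eq:Clim}, we obtain
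\[
a\big(M_d(\theta-\omega)\big)=0 .
\]
A function on $\Sigma$ that lies outside a finite-dimensional space of functions is separated from that space by some finite sum. Hence $M_d(\theta-\omega)$ belongs to $\Pol_{<d}|_\Sigma$.

Since $f\neq0$, some $M_d$ is nonzero, and so $\Sigma$ is degenerate. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
An infinite set $\Theta$ satisfies the hypothesis of Lemma~\ref{lem:3} for every $j$. Therefore $\Theta\times O$ is not degenerate, and Theorem~\ref{thm:1} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
We may assume that $f:=m_1-m_2\neq0$. Then \eqref{eq:lead} holds with $s=2$. By Theorem~\ref{thm:1} and Lemma~\ref{lem:3}, $M_d=0$ for all $d\leq2j+1$.

Let $\varphi\in C_c^\infty(\R^n)$, and let $\varphi_\alpha$ be its coefficients in the orthonormal basis of tensor products of Legendre polynomials on the cube $J=[-R,R]^n$. The basis element with index $\alpha$ has degree $|\alpha|$. It is an eigenfunction of $-\sum_r\partial_r(R^2-x_r^2)\partial_r$, with eigenvalue $\sum_r\alpha_r(\alpha_r+1)\geq|\alpha|^2/n$. It follows that
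\[
\frac{(2j+2)^2}{n}\sum_{|\alpha|\geq2j+2}|\varphi_\alpha|^2\leq\sum_{r=1}^n\int_J(R^2-x_r^2)\,|\partial_r\varphi|^2\,dx\leq R^2\|\nabla\varphi\|_{L^2}^2 .
\]
The function $f$ is supported in $J$ and is orthogonal to the basis elements with $|\alpha|\leq2j+1$. Thus
\[
\Big|\int_{\R^n} f\varphi\,dx\Big|\leq\frac{\sqrt n\,R}{2j+2}\,\|f\|_{L^2}\,\|\nabla\varphi\|_{L^2},
\]
which gives \eqref{eq:approx}.

For $j\geq1$, the restriction of $\Pol_{<j}$ to a circle has dimension $2j-1$. So if $\Theta$ lies on a circle we may take $j=\lfloor N/2\rfloor$, and then $2j+2\geq N+1$. The restriction of $\Pol_{<j}$ to $\Sph^2$ has dimension $j^2$. So if $n=3$ we may take $j=\lceil\sqrt N\rceil-1$, and then $2j+2\geq2\sqrt N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
By Theorem~\ref{thm:1}, it is enough to show that the set of pairs
\[
\theta=(\rho\cos\phi,\ \rho\sin\phi,\ t),\qquad
\omega=-\big(\rho\cos(\phi+\varepsilon t),\ \rho\sin(\phi+\varepsilon t),\ t\big),
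\]
with $\phi\in\R$, $-1<t<1$ and $\rho=\sqrt{1-t^2}$, is not degenerate. Suppose that \eqref{eq:deg} holds on this set, with $M$ homogeneous of degree $d$ and $Q\in\Pol_{<d}$.

Fix $\phi$. Both sides of \eqref{eq:deg} extend holomorphically in $t$ to the plane slit along $(-\infty,-1]$ and $[1,\infty)$. Taking limits from the upper half-plane, we find that the identity also holds for real $t>1$, with $\rho=-i\sqrt{t^2-1}$. Fix $\alpha\in\R$, put $t=(\alpha+2\pi l)/\varepsilon$, divide by $t^d$, and let the integer $l$ tend to infinity. Since $\theta/t$ and $\omega/t$ stay bounded, the contribution of $Q$ tends to zero. We obtain
\[
M(-iv,2)=0,\qquad v=\big(\cos\phi+\cos(\phi+\alpha),\ \sin\phi+\sin(\phi+\alpha)\big).
\]
As $\phi$ and $\alpha$ vary, $v$ fills a disc in $\R^2$. Hence $M(\cdot,\cdot,2)$ vanishes identically, and $M=0$ by homogeneity.
\end{proof}

In the two remaining proofs we use the following standard fact.

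\smallskip
\noindent $(*)$\ \emph{Let $F\subset B_R$ be finite. If $w$ is harmonic in $U\backslash F$, tends to zero at infinity and vanishes on $\Gamma$, then $w=0$.}
\smallskip

\noindent Indeed, $w$ vanishes on $\partial B_R$ by analyticity, outside $B_R$ by the maximum principle, and in the connected set $U\backslash F$ by analyticity again.

\begin{proof}[Proof of Theorem~\ref{thm:5}]
For part i), observe first that $(*)$ gives $W_f=0$ on $U\times Y$. We claim that it suffices to prove the following statement.

\smallskip
\noindent $(**)$\ \emph{Let $f$ be integrable with compact support, and let $|y_l|\to\infty$. If $W_f(x,y_l)=0$ for all $l$ and all sufficiently large $|x|$, then $f=0$.}
\smallskip

\noindent If $Y$ is unbounded, this applies directly. Otherwise $Y$ has an accumulation point, which lies in $U$ because $\dist(Y,K)>0$. Translate this point to the origin, and put $z^*=z/|z|^2$. We have $|x-z|=|x|\,|z|\,|x^*-z^*|$ and $dz=|z|^{2n}dz^*$, and therefore
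\[
W_f(x,y)=|x|^{2-n}|y|^{2-n}\,W_{f^*}(x^*,y^*),\qquad f^*(z^*):=|z|^4f(z).
\]
The function $f^*$ is integrable with compact support, since $0\notin K$. As $U$ contains a neighborhood of $0$, and $Y$ contains nonzero points tending to $0$, $f^*$ satisfies the hypothesis of $(**)$. This proves the claim.

To prove $(**)$, we use the expansion
\begin{equation}\label{eq:zonal}
|z-y|^{2-n}=\sum_{t=0}^\infty|y|^{2-n-t}\,Z_t\big(z,y/|y|\big),\qquad |z|<|y| .
\end{equation}
For a unit vector $e$, the zonal polynomial $Z_t(\cdot,e)$ is a nonzero homogeneous harmonic polynomial of degree $t$. It depends continuously on $e$ and satisfies $|Z_t(z,e)|\leq(t+1)^{n-3}|z|^t$. As $e$ varies, these polynomials span all homogeneous harmonic polynomials of degree $t$; see \cite[Chapter IV]{SW}. We may assume that all $y_l$ lie outside a ball containing the support of $f$. Expanding $\Phi_0(x-z)$ for large $|x|$ by \eqref{eq:zonal}, we deduce that
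\begin{equation}\label{eq:orth}
\int_{\R^n} f(z)\,h(z)\,|z-y_l|^{2-n}\,dz=0
\end{equation}
for all $l$ and all harmonic polynomials $h$. Passing to a subsequence, we may assume that $e_l:=y_l/|y_l|$ converges to a unit vector $e$.

Suppose that $f\neq0$, and let $d$ be the least integer with $M_d\neq0$. Then $f$ is orthogonal to $\Pol_{<d}$. Write $M_d=q^\ell H$, with $H$ not divisible by $q$, so that $\ell\leq d$. If $\zeta\in\C^n$ and $q(\zeta)=0$, then $h(z)=(\zeta\cdot z)^{d-\ell}$ is harmonic. Insert this $h$ and \eqref{eq:zonal} into \eqref{eq:orth}, and multiply by $|y_l|^{n-2+\ell}$. The result is
\[
\sum_{t=0}^\infty|y_l|^{\ell-t}\int_{\R^n} f(z)\,(\zeta\cdot z)^{d-\ell}\,Z_t(z,e_l)\,dz=0 .
\]
The terms with $t<\ell$ vanish, because $f$ is paired there with a polynomial of degree less than $d$. The terms with $t>\ell$ add up to $\mathcal O(|y_l|^{-1})$. Let $l\to\infty$, and set $p=Z_\ell(\cdot,e)$. Then
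\[
\big(p(\partial)M_d\big)(\zeta)=\frac{d!}{(d-\ell)!}\int_{\R^n} f(z)\,p(z)\,(\zeta\cdot z)^{d-\ell}\,dz=0 .
\]
So $p(\partial)M_d$ vanishes on the complex cone $\{q=0\}$. As $q$ is irreducible, the Nullstellensatz shows that $q$ divides $p(\partial)M_d$. This contradicts Lemma~\ref{lem:2}, and part i) follows.

For part ii), let $y\in Y$ and
\[
L_y=|z-y|^2\Delta_z+2(n-2)(z-y)\cdot\nabla_z+2(n-2)^2 .
\]
A direct computation gives $L_yv=|z-y|^{4-n}\Delta\big(|z-y|^{n-2}v\big)$. Hence
\begin{equation}\label{eq:kill}
L_y\big(\Phi_0(x-z)\,\Phi_0(z-y)\big)=0\quad\mbox{for }z\neq x,y .
\end{equation}
We construct a common left multiple of the operators $L_y$. Let $\mathcal A_t$ be the real span of the operators $z^\alpha\partial^\beta$ with $|\alpha|+|\beta|\leq t$. Its dimension is $\binom{t+2n}{2n}$, and $L_y\in\mathcal A_4$. The algebra of differential operators with polynomial coefficients has no zero divisors. Thus $\mathcal A_{t-4}L_y$ is a subspace of $\mathcal A_t$ of codimension
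\[
\binom{t+2n}{2n}-\binom{t-4+2n}{2n}=\mathcal O(t^{2n-1}).
\]
Since $Y$ is finite, for large $t$ these subspaces have a nonzero common element $L$.

Given an open ball in $K$, choose a real smooth function $\varphi$ with compact support in it such that $f:=L^{\top}\varphi\neq0$, where $L^\top$ is the formal transpose. This is possible because $L^\top$ is a nonzero operator with polynomial coefficients. Integration by parts and \eqref{eq:kill} give $W_f(x,y)=0$ for all $x\in U$ and $y\in Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:6}]
In part i), if $V_1\neq V_2$, then \eqref{eq:Wlim} gives $W_f=0$ on $\Gamma\times Y$ with $f\neq0$. This contradicts Theorem~\ref{thm:5}.

For part ii), fix $l$, and write $y_\nu=y_{\nu,l}$ and $r(k)=g_{2,l}(k)/g_{1,l}(k)$. The function $r$ is defined for all small $k>0$, and \eqref{eq:passive} becomes
\begin{equation}\label{eq:ratio}
G_1(x,y_1,k)=r(k)\,G_2(x,y_2,k),\qquad x\in\Gamma .
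\end{equation}
By Lemma~\ref{lem:1}, $G_\nu(x,y_\nu,k)\to\Phi_0(x-y_\nu)>0$ as $k\to+0$. Hence $r(k)$ has a limit $r_0$, and $\Phi_0(x-y_1)=r_0\Phi_0(x-y_2)$ on $\Gamma$. By $(*)$, this identity holds in $U\backslash\{y_1,y_2\}$. Comparing the singularities, we get $y_1=y_2=:y$.

Suppose now that $V_1\neq V_2$, and let $s,f$ be as in \eqref{eq:lead}. Subtracting $G_2(x,y,k)$ from both sides of \eqref{eq:ratio} gives
\[
k^{-s}\big(G_1^s-G_2^s\big)(x,y,k)=k^{-s}\big(r(k)-1\big)\,G_2(x,y,k),\qquad x\in\Gamma .
\]
By Lemma~\ref{lem:1}, $k^{-s}(r(k)-1)$ has a limit $\kappa$, and
\[
W_f(x,y)=\kappa\,\Phi_0(x-y),\qquad x\in\Gamma .
\]
By $(*)$, this extends to all $x\in U\backslash\{y\}$. The left-hand side is bounded near $y$, since $y\notin K$. Therefore $\kappa=0$ and $W_f(\cdot,y)=0$.

This holds for every $l$, with the same $f$. Theorem~\ref{thm:5}, applied to $Y=\{y_{1,l}:l\in\mathbb N\}$, yields $f=0$, a contradiction. Hence $V_1=V_2$. Finally, \eqref{eq:ratio} shows that $r(k)=1$ for all small $k>0$, so $g_{1,l}=g_{2,l}$ for every $l$.
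\end{proof}

\end{document}
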